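\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\RT}{RT}
\newcommand{\K}{\mathbb{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[theorem]
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Compatible associative products and carries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use addition with carry to give a short elementary proof of Dotsenko's formulae for the dimensions and characters of the operad of two compatible associative products. We also recover, in a corrected form, his description of free algebras by planar rooted trees.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Description of results.}
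Two associative products on a vector space are called compatible if all their linear combinations are associative as well. Odesskii and Sokolov~\cite{OS} investigated such pairs on finite-dimensional semisimple algebras, and Dotsenko~\cite{D} determined the size of the operad $\As^2$ that governs them. His main theorem \cite[Theorem~2]{D} says that $\As^2(n)$ is a free $S_n$-module whose rank is the $n^{\text{th}}$ Catalan number, and that the weights of the natural action of $SL_2$ split this rank into Narayana numbers. We give a direct proof of the whole theorem. The monomial basis of~\cite{D}, and the fact that free $\As^2$-algebras are free as associative algebras, come out of the same argument.

Dotsenko also realises free algebras on planar rooted trees, with the Grossman--Larson product as the first product. The second product proposed there is not compatible with the first one in general. This was remarked by M\'arquez \cite[Section~1]{M}, and we include a counterexample. We prove that the statement becomes true when the second product is suitably modified.

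\subsection{Machinery.}
A spanning set of the right size is easy to find; the difficulty is its linear independence. In~\cite{D}, the dimensions are obtained from the functional equation of Koszul duality~\cite{GK} and from the Koszulness of $\As^2$, which Strohmayer~\cite{Stro} proved using Cohen--Macaulay posets. Later treatments use Gr\"obner bases or rewriting for operads \cite{D2,Z}. They need a monomial order, the diamond lemma, and either a confluence check or a passage to the Koszul dual. The work closest to ours is that of M\'arquez~\cite{M}, whose indexing of monomials by trees we adopt. He builds the free algebra itself, defining the second product by a recursion with signs and proving its associativity by an inductive calculation.

We neither construct the free algebra first nor compare different ways of rewriting a monomial. Instead, we substitute numbers into the monomials. Adding two digits either produces a carry or does not, and these two cases define two products. They are compatible because the number of carries in a sum does not depend on the bracketing. Each monomial of the spanning set can be read off from the lexicographically first string of digits on which it is nonzero, so the monomials are independent. The only result quoted in the proof of the main theorem is the Lagrange inversion formula, which counts the basis.

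The ingredients have a history. The property of carries just mentioned is the familiar cocycle identity~\cite{I}. The resulting algebra is a member of a family in \cite[Example~1.3]{OS}. Our strings of digits are a variant of the \L ukasiewicz code of a forest \cite[Section~5.3]{Stan}, and our spanning argument uses the same reduction as \cite{D,M}. What appears to be new is that this one small algebra proves linear independence.

\subsection{Outline of the paper.}
Section~\ref{summary} fixes the notation. In Section~\ref{basis}, we introduce the algebra of carries and obtain the monomial basis. In Section~\ref{characters}, we count this basis, which completes the proof of the main theorem. Section~\ref{trees} deals with products on trees, and the appendix collects some remarks.

The ground field $\K$ has characteristic zero. Theorem numbers in~\cite{D} refer to its arXiv version.

\section{Operations and forests: summary}\label{summary}

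\subsection{The operad $\As^2$.}
\begin{definition}
An $\As^2$-algebra is a vector space with bilinear products $\cdot$ and $\circ$ such that
\begin{align}
(a\cdot b)\cdot c&=a\cdot(b\cdot c),\label{r0}\\
(a\cdot b)\circ c+(a\circ b)\cdot c&=a\cdot(b\circ c)+a\circ(b\cdot c),\label{r1}\\
(a\circ b)\circ c&=a\circ(b\circ c).\label{r2}
\end{align}
We write $\As^2(V)$ for the free algebra on a vector space $V$, and $\As^2(n)$ for the multilinear part of the free algebra on $x_1,\ldots,x_n$.
\end{definition}

Let $P_n\subset\As^2(n)$ be the span of the monomials in which $x_1,\ldots,x_n$ occur in this order. The identities never permute the variables, so
\begin{equation}\label{ns}
\As^2(n)=\K S_n\otimes P_n,\qquad \As^2(V)=\bigoplus_{n\ge1}P_n\otimes V^{\otimes n}.
\end{equation}
In particular, $P_n$ is the component of degree $n$ of the free algebra on one generator~$x$. An element of $P_n$ is an $n$-ary operation on every $\As^2$-algebra: the $i^{\text{th}}$ argument replaces the $i^{\text{th}}$ letter $x$ from the left.

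\subsection{Generating functions.}
The identities \eqref{r0}--\eqref{r2} are the coefficients of $\lambda^2$, $\lambda\mu$, $\mu^2$ in the associative law for the product $\lambda\,a\cdot b+\mu\,a\circ b$. Hence $SL_2$ acts on $\As^2(n)$ by linear changes of the two products, and this action preserves~$P_n$. A monomial of degree $n$ with $k$ symbols $\circ$ has weight $n-1-2k$, that is, $\mathrm{diag}(q,q^{-1})$ multiplies it by $q^{n-1-2k}$.

As in~\cite{D}, put $f_{\As^2}(x)=\sum_n\dim\As^2(n)\,x^n/n!$. Let $F_{\As^2}(p_1,\ldots)$ be the sum of the Frobenius characteristics of the $S_n$-modules $\As^2(n)$, written in the power sums~$p_i$. Let $F_{\As^2}(p_1,\ldots;q)$ be the same sum with the subspaces of weight $j$ counted with the factor~$q^j$. The characteristic of the regular module $\K S_n$ is~$p_1^n$.

\subsection{Planar forests.}
All our trees are rooted and planar, and a forest is a nonempty sequence $T_1\ldots T_r$ of trees. A tree is either a single vertex $\bullet$, or has the form $[F]$, obtained by joining the roots of a forest $F$ to a new root. A vertex is a leaf if it has no children, and is internal otherwise.

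We number the vertices of a forest in postorder: the trees are taken from left to right, and in $[F]$ the vertices of $F$ come before the root. Thus every vertex comes after all its descendants. If the vertex $i$ has $r_i$ children, then the sequence $(r_1,\ldots,r_n)$ determines the forest. Indeed, the forest on the first $i$ vertices arises from the one on the first $i-1$ vertices by joining its last $r_i$ trees to a new root (for $r_i=0$, by appending~$\bullet$).

\section{Carries and a monomial basis}\label{basis}

\begin{definition}
The algebra of carries $C_n$ has a basis $e_1,\ldots,e_n$ and the products
\[
e_i\cdot e_j=\begin{cases}e_{i+j},&i+j\le n,\\0,&i+j>n,\end{cases}
\qquad
e_i\circ e_j=\begin{cases}0,&i+j\le n,\\e_{i+j-n},&i+j>n.\end{cases}
\]
\end{definition}

\begin{proposition}\label{carry}
$C_n$ is an $\As^2$-algebra.
\end{proposition}

\begin{proof}
Write $i+j+l=kn+d$ with $1\le d\le n$. For either bracketing of $e_i,e_j,e_l$, exactly one of the four choices of products gives a nonzero result. Each $\circ$ subtracts $n$ from the sum of indices, so this choice uses $\circ$ exactly $k$ times, and the result is~$e_d$. Therefore the identity among \eqref{r0}--\eqref{r2} whose monomials have $k$ symbols $\circ$ reads $e_d=e_d$, and the other two read $0=0$.
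\end{proof}

\begin{definition}
The monomial $m_F$ of a forest $F$ is defined by
\[
m_\bullet=x,\qquad m_{[F]}=m_F\circ x,\qquad m_{T_1\ldots T_r}=m_{T_1}\cdot\ldots\cdot m_{T_r}.
\]
\end{definition}

The $i^{\text{th}}$ letter of $m_F$ corresponds to the vertex $i$ of $F$, and the symbols $\circ$ correspond to the internal vertices.

\begin{theorem}\label{thbasis}
The monomials $m_F$, where $F$ runs over the forests with $n$ vertices, form a basis of~$P_n$.
\end{theorem}

\begin{proof}
We check the spanning property and linear independence in turn.

\begin{lemma}
The monomials $m_F$ span the free algebra on $x$.
\end{lemma}

\begin{proof}
Their span $M$ contains $x$ and satisfies $M\cdot M\subset M$ and $M\circ x\subset M$. It remains to show that $M\circ m_F\subset M$ for all $F$, which we do by induction on the number of vertices. If $F\ne\bullet$, then $m_F$ is $b\circ x$ or $b\cdot c$, where $b$ and $c$ are monomials of smaller forests. For $a\in M$, the elements
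\begin{align*}
a\circ(b\circ x)&=(a\circ b)\circ x,\\
a\circ(b\cdot c)&=(a\cdot b)\circ c+(a\circ b)\cdot c-a\cdot(b\circ c)
\end{align*}
lie in $M$ by the induction hypothesis.
\end{proof}

\begin{lemma}\label{indep}
The monomials $m_F$ of degree $n$ are linearly independent as operations on~$C_n$, and hence in~$P_n$.
\end{lemma}

\begin{proof}
For a word $w=w_1\ldots w_n$ in the digits $1,\ldots,n$, write $m_F(w)$ for the value $m_F(e_{w_1},\ldots,e_{w_n})$. Define the word $d(F)=d_1\ldots d_n$ by
\[
d_i=\begin{cases}1&\text{if the vertex $i$ is a leaf},\\
n+1-r&\text{if the vertex $i$ has $r>0$ children}.\end{cases}
\]
In the second case $2\le d_i\le n$. So $d(F)$ determines the number of children of every vertex, and therefore determines~$F$. We claim that
\begin{equation}\label{first}
\text{$d(F)$ is the lexicographically first word $w$ with $m_F(w)\ne0$.}
\end{equation}

If a vertex and all its descendants receive their digits from $d(F)$, then the monomial of the subtree they form takes the value~$e_1$. This is clear for a leaf, and for a vertex with $r>0$ children the value is, by induction,
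\[
(\underbrace{e_1\cdot\ldots\cdot e_1}_{r})\circ e_{n+1-r}=e_r\circ e_{n+1-r}=e_1.
\]
Hence $m_F(d(F))=e_h\ne0$, where $h$ is the number of trees in~$F$.

Now let $w<d(F)$, and let $i$ be the first position where these words differ. Then $1\le w_i<d_i$, so the vertex $i$ has $r>0$ children and $r+w_i\le n$. Its descendants precede it, so they receive their digits from~$d(F)$. The monomial of the subtree at $i$ thus takes the value $e_r\circ e_{w_i}=0$. It follows that $m_F(w)=0$, which proves~\eqref{first}.

Given a nontrivial combination $\sum\lambda_Fm_F$, take the forest $G$ with $\lambda_G\ne0$ whose word $d(G)$ is the smallest. By~\eqref{first}, the value of the combination on $d(G)$ is $\lambda_Gm_G(d(G))\ne0$.
\end{proof}

The two lemmas prove the theorem.
\end{proof}

\begin{example}
For $n=3$, the values of the five monomials on their five words are
\[
\begin{array}{c|ccccc}
 &111&112&113&131&133\\\hline
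x\cdot x\cdot x&e_3&0&0&0&0\\
(x\cdot x)\circ x&0&e_1&e_2&0&0\\
x\cdot(x\circ x)&0&0&e_2&e_2&0\\
(x\circ x)\cdot x&0&0&0&e_2&0\\
(x\circ x)\circ x&0&0&0&0&e_1
\end{array}
\]
\end{example}

\section{Dimensions and characters}\label{characters}

We can now prove the main theorem of~\cite{D}. Denote the Catalan and Narayana numbers by
\[
c_n=\frac1{n+1}\binom{2n}{n},\qquad N_{n,k}=\frac1n\binom nk\binom n{k+1}.
\]

\begin{theorem}\label{main}
We have
\begin{gather*}
f_{\As^2}(x)=\sum_{n\ge1}c_nx^n,\qquad F_{\As^2}(p_1,\ldots)=\sum_{n\ge1}c_np_1^n,\\
F_{\As^2}(p_1,\ldots;q)=\sum_{n\ge1}p_1^n\sum_{k=0}^{n-1}N_{n,k}\,q^{n-1-2k}.
\end{gather*}
\end{theorem}

\begin{proof}
By \eqref{ns} and Theorem~\ref{thbasis}, $\As^2(n)$ is a direct sum of copies of $\K S_n$ indexed by forests with $n$ vertices. A forest with $k$ internal vertices gives a copy of weight $n-1-2k$. So we only have to count forests.

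Let $y$ be their generating function, with $z$ marking vertices and $t$ marking internal vertices. Trees are counted by $z(1+ty)$, and a forest is a tree followed by a forest or by nothing. Thus
\[
y=z(1+ty)(1+y).
\]
The Lagrange inversion formula \cite[Theorem~5.4.2]{Stan} says that if $y=z\varphi(y)$ with $\varphi(0)=1$, then $[z^n]y=\frac1n[u^{n-1}]\varphi(u)^n$. Therefore
\[
[z^nt^k]\,y=\frac1n[u^{n-1}t^k](1+tu)^n(1+u)^n=\frac1n\binom nk\binom n{n-1-k}=N_{n,k}.
\]
For $t=1$, the same formula gives $[z^n]y=\frac1n\binom{2n}{n-1}=c_n$.
\end{proof}

\begin{corollary}
Let $L(j)$ be the irreducible $SL_2$-module of dimension $j+1$, and put $N_{n,-1}=0$. There is an isomorphism of $S_n\times SL_2$-modules
\[
\As^2(n)\simeq\K S_n\otimes\bigoplus_{0\le 2k\le n-1}L(n-1-2k)^{\oplus(N_{n,k}-N_{n,k-1})}.
\]
\end{corollary}

\begin{proof}
The multiplicity of $L(j)$ in $P_n$ is the multiplicity of the weight $j$ minus that of the weight $j+2$.
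\end{proof}

For a forest $F$ with vertices labelled by elements of a set $S$, let $m_F\in\As^2(\K S)$ be its monomial with each letter $x$ replaced by the label of the corresponding vertex.

\begin{corollary}\label{free}
The monomials of labelled forests form a basis of $\As^2(\K S)$. For finite $S$, the component of degree $n$ has dimension $c_n|S|^n$. With respect to the product~$\cdot$, this algebra is the free associative algebra on the monomials of labelled trees.
\end{corollary}

\begin{proof}
The first two statements follow from \eqref{ns}, Theorem~\ref{thbasis} and the count above. The third one holds because the basis consists precisely of the words $m_{T_1}\cdot\ldots\cdot m_{T_r}$.
\end{proof}

The basis of \cite[Theorem~3]{D} is the mirror image of the multilinear part of this basis.

\section{Products on labelled rooted trees}\label{trees}

Let $\RT(S)$ be the set of forests with vertices labelled by~$S$. Adding an unlabelled common root identifies them with the trees used in~\cite{D}. We write $s$ for the single vertex labelled~$s$, and $[F]_s$ for the tree $[F]$ whose root is labelled~$s$. The latter notation is extended linearly in~$F$.

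\begin{definition}[\cite{GL}]
The Grossman--Larson product $F\star_1G$ is the sum over all ways of attaching each tree of $F$ to a vertex of $G$ or to the common root of~$G$. Trees attached at the same place keep their order and are put to the left of the children already there.
\end{definition}

This product is associative~\cite{GL}: both bracketings of $F,G,H$ list the ways of attaching the trees of $G$ to~$H$, and then the trees of $F$ to the result. The second product $F\star_2G$ of~\cite{D} is the part of the same sum in which nothing is attached to a leaf of~$G$. According to \cite[Theorem~6]{D}, these two products make $\K\RT(S)$ a free $\As^2$-algebra. This cannot hold as stated.

\begin{example}
Compatibility of $\star_1$ and $\star_2$ on the forests $s$, $s$, $ss$ would mean that
\[
(s\star_1s)\star_2ss+(s\star_2s)\star_1ss=s\star_1(s\star_2ss)+s\star_2(s\star_1ss).
\]
The inner products are
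\begin{align*}
s\star_1s&=ss+[s]_s,& s\star_2s&=ss,\\
s\star_2ss&=sss,& s\star_1ss&=sss+[s]_s\,s+s\,[s]_s.
\end{align*}
So the sum of all coefficients is $2+3^2=11$ on the left, and $4+(1+2+2)=9$ on the right.
\end{example}

The proof in~\cite{D} uses the rule that the difference of the two products sends $F,s$ to~$[F]_s$. This rule turns out to determine the correct second product.

\begin{theorem}\label{thtrees}
Let $*$ be either the Grossman--Larson product or the concatenation of forests. There is a unique associative product $\circ$ on $\K\RT(S)$ which is compatible with $*$ and satisfies $F\circ s=[F]_s$ for all $F$ and~$s$. With the products $*$ and $\circ$, the space $\K\RT(S)$ is the free $\As^2$-algebra on~$S$.
\end{theorem}

\begin{proof}
For trees $T_1,\ldots,T_r$, the product $T_1*\ldots*T_r$ equals the forest $T_1\ldots T_r$ plus a combination of forests with fewer than $r$ trees. So these products form a basis, and $(\K\RT(S),*)$ is the free associative algebra on the span $W'$ of trees. By Corollary~\ref{free}, $(\As^2(\K S),\cdot)$ is the free associative algebra on the span $W$ of the monomials of trees.

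Define a degree-preserving homomorphism of associative algebras
\[
\Phi\colon(\As^2(\K S),\cdot)\to(\K\RT(S),*)
\]
recursively on the free generators, by $\Phi(s)=s$ and $\Phi(m_F\circ s)=[\Phi(m_F)]_s$. It maps $W$ to $W'$ and is bijective in degree~$1$. For $j>1$, the component of degree $j$ of the map $W\to W'$ is a direct sum, over $s\in S$, of copies of the component of degree $j-1$ of~$\Phi$. Hence if $\Phi$ is bijective in degrees less than~$n$, then $W\to W'$ is bijective in degrees at most~$n$, and so is~$\Phi$. Thus $\Phi$ is bijective. Transporting $\circ$ along $\Phi$ proves existence and freeness.

For any product $\circ$ as in the statement, the morphism of $\As^2$-algebras $\As^2(\K S)\to\K\RT(S)$ that fixes $S$ obeys the recursion defining~$\Phi$. It therefore equals~$\Phi$, which proves uniqueness.
\end{proof}

\begin{remark}
Every forest is a combination of $*$-products of trees. So the product $\circ$ is computed, by recursion on the degree of its right argument, from
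\begin{gather*}
a\circ s=[a]_s,\qquad a\circ[G]_s=[a\circ G]_s,\\
a\circ(b*c)=(a*b)\circ c+(a\circ b)*c-a*(b\circ c).
\end{gather*}
For concatenation, this is the algebra of M\'arquez~\cite{M}. For the Grossman--Larson product, we see that \cite[Theorem~6]{D} holds once $a\star_2b$ is replaced by $a\star_1b-a\circ b$.
\end{remark}

\section{Appendix: remarks and a question}

\subsection{Other ground rings.}
The proof of Theorem~\ref{thbasis} involves no division, and each value $m_F(d(F))$ is a basis vector of~$C_n$. Hence Theorems \ref{thbasis} and~\ref{thtrees} and Corollary~\ref{free} hold over any commutative ring, with ranks in place of dimensions.

\subsection{Relation to the pencils of Odesskii and Sokolov.}
In \cite[Example~1.3]{OS}, an associative product on an $n$-dimensional space is attached, in a linear way, to each polynomial $q(u)$ of degree at most~$n$. After reversing the order of the basis, the products $\circ$ and $\cdot$ of $C_n$ are those attached to $1$ and $-u^n$. By Theorem~\ref{thbasis} and Lemma~\ref{indep}, an element of $P_n$ is zero if and only if it vanishes on this algebra. A carry takes only two values, so our argument is tied to two products. Is there an equally simple test algebra for three or more compatible products?

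\end{document}
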